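# An orbit method for Harish-Chandra modules over arbitrary Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak L$ be a finite-dimensional complex Lie algebra with Levi subalgebra $\mathfrak g$. We parametrize the simple $\mathfrak L$-modules that are locally finite with finite multiplicities over $\mathfrak g$. A parameter is a coadjoint orbit together with an equivariant module over a Weyl algebra whose $p$-support is semistable. When the stabilizer of the orbit is reductive or virtually unipotent, we express the answer in terms of closed orbits. This covers every Lie algebra with Levi factor $\mathfrak{sl}_2$. We also prove that in higher rank the problem contains the Langlands classification.

## 1. Introduction

Let $\mathfrak L=\mathfrak g\ltimes\mathfrak r$ be a Levi decomposition. Following Mazorchuk and Mrđen [MM1], an $\mathfrak L$-module is a *$\mathfrak g$-Harish-Chandra module* if it is a direct sum of simple finite-dimensional $\mathfrak g$-modules with finite multiplicities. They raised the problem of classifying the simple ones for general $\mathfrak L$.

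**Previous results.** In [MM1] the problem is solved for the Takiff algebra of $\mathfrak{sl}_2$ and for the Schrödinger algebra (see also [BL]). The sequel [MM2] treats $\mathfrak{sl}_2\ltimes L(4)$. Abelian radicals are accessible to Mackey's little group method; see [CD] for Cartan motion groups. For unitary representations there is the general theory of Mackey and Duflo [Du]. I know of no earlier general classification of Harish-Chandra modules for non-abelian radicals.

The difficulty is that the relevant orbits need not be closed and their stabilizers need not be reductive. It is then unclear that a simple module is induced, and induction does not preserve simplicity.

### Notation

Let a linear algebraic group $K$ act on a Lie algebra or associative algebra $A$. An *$(A,K)$-module* is a rational $K$-module $M$ with an equivariant action of $A$. It is *admissible* if $\operatorname{Hom}_K(F,M)$ is finite-dimensional for every finite-dimensional $F$. Write $\operatorname{Irr}(A,K)$ for the set of isomorphism classes of simple admissible modules.

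If $G$ is the simply connected group of $\mathfrak g$, the problem is to describe $\operatorname{Irr}(\mathfrak r,G)$. Proposition 2.1 constructs a nilpotent Lie algebra $\mathfrak n$, with an action of $G\times T$ for a torus $T$, and a bijection
$$\operatorname{Irr}(\mathfrak r,G)\cong\operatorname{Irr}(\mathfrak n,G)^T .$$
We therefore work with a nilpotent $\mathfrak n$. Let $N=\exp\mathfrak n$, and let $\mathcal U(\mathfrak n)=\bigcup_d\mathcal U_d(\mathfrak n)$ be the enveloping algebra.

A coadjoint orbit $\Omega\subset\mathfrak n^*$ determines a primitive ideal $I(\Omega)$ and a Weyl algebra $A_\Omega=\mathcal U(\mathfrak n)/I(\Omega)$. Let $K=K_\Omega$ be the stabilizer of $\Omega$ in $G$, and put
$$\Omega^{ss}=\{f\in\Omega:\ \overline{Gf}\subset G\Omega\}.$$
For an $(\mathfrak n,K)$-module $M$, the $(\mathfrak n,G)$-module $\operatorname{Ind}_K^GM$ consists of the regular maps $v:G\to M$ with $v(gk)=k^{-1}v(g)$. The action of $x\in\mathfrak n$ is $(xv)(g)=(g^{-1}x)v(g)$.

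We use $p$-supports, as in [Ko]. Let $M$ be a finitely generated $\mathcal U(\mathfrak n)$-module. Choose a finitely generated ring $R\subset\mathbb C$ over which $M$ and all other data are defined. A homomorphism $s:R\to\overline{\mathbb F}_p$ gives reductions $\mathfrak n_s$, $M_s$, and so on. A statement holds *for almost all $s$* if it holds for all $s$ after $R$ is suitably enlarged. In particular $p$ may be assumed large, and then $x\mapsto x^p$ is a $p$-semilinear map from $\mathfrak n_s$ to the centre of $\mathcal U(\mathfrak n_s)$. For $f\in\mathfrak n_s^*$ put
$$\mathcal U_f=\mathcal U(\mathfrak n_s)/(x^p-f(x)^p),\qquad M_{s,f}=\mathcal U_f\otimes_{\mathcal U(\mathfrak n_s)}M_s,\qquad \Sigma_s(M)=\{f:M_{s,f}\ne0\}.$$
For almost all $s$ these do not depend on the chosen $R$-forms, and $\Sigma_s(M)\neq\emptyset$ if $M\ne0$, by generic freeness. Call $M\in\operatorname{Irr}(A_\Omega,K)$ *semistable* if $\Sigma_s(M)\subset\Omega^{ss}_s$ for almost all $s$.

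### Results

**Theorem A.** *The map $(\Omega,M)\mapsto\operatorname{Ind}_{K_\Omega}^GM$ is a bijection from the $G$-conjugacy classes of pairs, with $M\in\operatorname{Irr}(A_\Omega,K_\Omega)$ semistable, onto $\operatorname{Irr}(\mathfrak n,G)$. If $K_\Omega=H\ltimes U$ is a Levi decomposition, the resulting module is isomorphic to $\operatorname{Ind}_H^G(M^U)$ as a $G$-module.*

Let $\operatorname{Irr}_\Omega$ be the set of simple modules attached to $\Omega$. Write $A(W)$ for the Weyl algebra of a symplectic space $W$. An orbit $Gf$ is *coisotropic* if $f([x,y])=0$ for all $x,y\in(\mathfrak gf)^\perp\subset\mathfrak n$.

**Theorem B.**

1. *Suppose $K$ is reductive. Then $K$ fixes a point $f\in\Omega$, and $A_\Omega\cong A(W)$ equivariantly, where $W=T_f\Omega$. The set $\operatorname{Irr}_\Omega$ is empty unless $W^K=0$, in which case $f$ is unique, and $Gf$ is closed. If $Gf$ is closed, induction is a bijection $\operatorname{Irr}(A(W),K)\to\operatorname{Irr}_\Omega$.*
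2. *Suppose $K^\circ$ is unipotent. Then $\operatorname{Irr}_\Omega$ is parametrized by the $K$-classes of pairs $(f,\sigma)$, where $f\in\Omega$, the orbit $Gf$ is closed and coisotropic, and $\sigma$ is an irreducible representation of the finite group $G_f$. The corresponding module is $\operatorname{Ind}_{G_f}^G\sigma$ as a $G$-module.*

For $\mathfrak g=\mathfrak{sl}_2$ these two cases are exhaustive. Section 7 lists the simple Harish-Chandra modules of every Lie algebra with this Levi factor, apart from those that come from an algebra $\mathfrak{sl}_2\ltimes\text{Heisenberg}$.

Like Mackey's theorem, Theorem A leaves a problem for the little group, namely to describe $\operatorname{Irr}(A_\Omega,K)$. I do not solve that problem in general. The next result shows what a solution would contain.

**Theorem C.** *Let $K\to H$ be a homomorphism of reductive groups, with $H$ connected. There are a group $G=SL_n$, a nilpotent $\mathfrak n$, and an exact fully faithful functor $\Phi$ from $(\mathfrak h,K)$-modules to $(\mathfrak n,G)$-modules that induces bijections on submodules. Moreover, $\Phi(M)$ is admissible if and only if $M$ is.*

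Classical $(\mathfrak h,K)$-modules form a full subcategory of the source of $\Phi$. So the problem of [MM1] contains the Langlands classification. It also contains the classification of generalized Harish-Chandra modules of finite type [PZ] for all pairs of reductive groups.

Two new arguments drive the proofs. Lemma 3.1 produces an invariant that acts invertibly on a simple module, which gives imprimitivity over non-closed orbits. Lemmas 4.2 and 5.1 show that the eigenvalues of such invariants equal their classical values exactly.

## 2. Preliminaries

We use the following known results.

**(F1)** [Ki; Co; Di, Chapters 4 and 6]. The map $\Omega\mapsto I(\Omega)$ is an $\operatorname{Aut}(\mathfrak n)$-equivariant bijection onto the primitive ideals. Let $\mathfrak b$ be a polarization at $f\in\Omega$. The induced action on $\mathbb C[N/B]=\mathbb C[y_1,\dots,y_r]$, where $2r=\dim\Omega$, has the form $x\mapsto v_x+\psi_x$. Here $v_x$ is a locally nilpotent vector field and $\psi_x$ is a polynomial. This action identifies $A_\Omega$ with the full Weyl algebra. The map $(y,\eta)\mapsto\big(x\mapsto\eta(v_x(y))+\psi_x(y)\big)$ sends $T^*\mathbb C^r$ onto $\Omega$.

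**(F2)** [Di, §4.7]. Let $I\subset\mathcal U(\mathfrak n)$ be prime, and let $Z$ be the centre of $\mathcal U(\mathfrak n)/I$. For some nonzero $z\in Z$, the algebra $(\mathcal U(\mathfrak n)/I)[z^{-1}]$ is a Weyl algebra over $Z[z^{-1}]$. In particular $Z[z^{-1}]$ is finitely generated.

**(F3)** [Gr]. If $G/K$ is quasi-affine, every finite-dimensional $K$-module is both a submodule and a quotient of finite-dimensional $G$-modules. Hence evaluation $\operatorname{Ind}_K^GM\to M$ is onto.

**(F4)** [Ke, §§3–4]. Let a connected reductive group act linearly, and suppose the closure of the orbit of $v$ meets a closed invariant set. Then some cocharacter takes $v$ to a limit in that set. It can be chosen to centralize any given reductive subgroup of the stabilizer of $v$.

**(F5)** Kashiwara's theorem [HTT, §1.6]. Direct image along a closed embedding of smooth varieties is an equivalence onto the $\mathcal D$-modules supported on the image. In particular, if $[x,y]=\pm1$ on $M$ and $y$ is locally nilpotent, then $M=\mathbb C[x]\otimes\ker y$.

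**(F6)** [FP]. A finite-dimensional restricted module over a restricted Lie algebra, over an algebraically closed field, is projective if it is free over $k[x]/(x^p)$ for every $x\ne0$ with $x^{[p]}=0$.

The following reduction uses the classical nilshadow construction.

**Proposition 2.1.** *There are a torus $T$, a nilpotent Lie algebra $\mathfrak n$ with an action of $G\times T$, and a bijection $\operatorname{Irr}(\mathfrak r,G)\cong\operatorname{Irr}(\mathfrak n,G)^T$ that preserves the underlying $G$-modules.*

*Proof.* Let $\mathfrak m=[\mathfrak L,\mathfrak r]$, and let $\mathfrak c$ be a Cartan subalgebra of $\mathfrak r^G$. Then $\mathfrak r=\mathfrak c+\mathfrak m$, and $\mathfrak m$ acts nilpotently on $\mathfrak r$. The generalized weights of $\mathfrak c$ on $\mathfrak r$ are therefore linear forms on $\mathfrak r/\mathfrak m$. Let $\Gamma$ be the group they generate, and let $T=\operatorname{Hom}(\Gamma,\mathbb C^*)$. The algebra $\mathfrak r$ is $\Gamma$-graded, with $\mathfrak r_\gamma\subset\mathfrak m$ for $\gamma\neq0$.

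On a $\Gamma$-graded space, let $d(x)$ act by $\gamma(x)$ in degree $\gamma$. Let $\mathfrak n$ be the subalgebra $\{x-d(x)\}$ of $\mathfrak r\rtimes\operatorname{Lie}T$. It is solvable, and $[\mathfrak n,\mathfrak n]\subset\mathfrak m$. The elements $x-d(x)$ with $x\in\mathfrak c\cup\mathfrak m$ act nilpotently on $\mathfrak m$. By Lie's theorem, $\mathfrak n$ is nilpotent. Replacing $x$ by $x-d(x)$ identifies graded $(\mathfrak r,G)$-modules with graded $(\mathfrak n,G)$-modules.

For either algebra, a graded-simple admissible module $V$ is simple. Indeed, fix an isotypic component $V_\delta$. Its intersections with submodules, of a given dimension, form a projective $T$-variety. A $T$-fixed point generates a graded submodule with the same intersection. So the only such intersections are $0$ and $V_\delta$.

By Schur's lemma, a grading on a simple admissible module is unique up to shift. Every member of $\operatorname{Irr}(\mathfrak r,G)$ is graded by its generalized $\mathfrak c$-weights. A member of $\operatorname{Irr}(\mathfrak n,G)$ can be graded exactly when its class is $T$-fixed. For in that case the intertwiners form an algebraic extension of $T$ by $\mathbb C^*$ inside $T\times GL(V_\delta)$, and this extension splits.

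Finally, order $\Gamma$ and enumerate the $G$-types. Normalize each grading so that the first type that occurs has lowest degree $0$. Both sets are then in bijection with the normalized graded-simple admissible modules. ∎

## 3. Imprimitivity

Let $E$ be a finite-dimensional $G$-module. Put $B=S(E)\otimes\mathcal U(\mathfrak n)$ and $B_{j,d}=S^j(E)\otimes\mathcal U_d(\mathfrak n)$. Choose bihomogeneous generators of $(S(E)\otimes S(\mathfrak n))^G$, and lift them to invariants of $B$. Let $a_i\in B_{j_i,d_i}$, for $1\le i\le m$, be the lifts with $j_i>0$. Order them by increasing *slope* $d_i/j_i$.

**Lemma 3.1.** *Let $V\in\operatorname{Irr}(\mathfrak n,G)$. Suppose $E$ acts equivariantly on $V$ by commuting $\mathfrak n$-endomorphisms, not all zero. Then some $a_i$ acts bijectively on $V$.*

*Proof.* Let $\kappa$ be the least slope of an $a_i$ that is not locally nilpotent on $V$. Put $\kappa=\infty$ if there is none. Let $e$ be the projection onto a nonzero finite sum $V'$ of isotypic components. We claim that there is a constant $c$ such that
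$$eB_{j,d}\,e\ne0\ \Longrightarrow\ d\ge\kappa j-c, \tag{1}$$
where for $\kappa=\infty$ the conclusion means $j\le c$.

The equivariant map $b\mapsto ebe$ kills all but finitely many isotypic components of $B$. Each isotypic component of $S(E)\otimes S(\mathfrak n)$ is a finite module over the invariants. By induction on $d$, the relevant components of $B_{j,d}$ are spanned by products $ab$ of total bidegree $(j,\le d)$. Here $a$ is an ordered monomial in the lifted generators, and $b$ belongs to a fixed finite set. The generators commute with $e$. If $eabe\neq0$, every locally nilpotent $a_i$ therefore has exponent less than $\dim V'$ in $a$. All other factors of $a$ have slope at least $\kappa$ or have $j=0$. This proves (1).

Since $V$ is simple, $EV=V$. Hence $S^j(E)\,\mathcal U(\mathfrak n)V'=V$ for every $j$, and (1) gives $\kappa<\infty$. Choose $a=a_i$ of slope $\kappa$ that is not locally nilpotent. For $x\in\mathfrak n$,
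$$(\operatorname{ad}a)^k x\in B_{kj_i,\;kd_i-k+1}.$$
By (1), $(\operatorname{ad}a)^k(exe)=0$ for large $k$. So $exe$ preserves the generalized eigenspaces of $a$ on $V'$. As $V'$ is arbitrary, the generalized eigenspaces of $a$ on $V$ are submodules. Thus $a$ has a single eigenvalue, and it is nonzero. ∎

**Lemma 3.2.** *Let $G$ be any reductive group, and let $X$ be an affine $G$-variety with dense orbit $Gx\cong G/K$. Let $J$ be the ideal of the complement of this orbit, and let $a\in J\otimes\mathcal U(\mathfrak n)$.*

1. *Let $V$ be an $(\mathfrak n,G)$-module with an equivariant action of $\mathbb C[X]$ that commutes with $\mathfrak n$. Put $M=V/\mathfrak m_xV$. If $a$ is bijective on $V$, then $V\cong\operatorname{Ind}_K^GM$ and $R^i\operatorname{Ind}_K^GM=0$ for $i>0$.*
2. *If $a$ is locally finite and bijective on $\operatorname{Ind}_K^GM$, then every $\mathbb C[X]$-stable submodule is induced from a submodule of $M$.*

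*Proof.* The element $a$ is a $\mathbb C[X]$-linear automorphism of $V$, so it is bijective on each local cohomology module $H^i_J(V)$. It is also locally nilpotent there, because $a^k\in J^k\otimes\mathcal U(\mathfrak n)$. Hence $H^i_J(V)=0$ for all $i$. So $V$ is the space of sections of its restriction to $Gx$, and that restriction has no higher cohomology.

Equivariant quasi-coherent sheaves on $G/K$ are equivalent to $K$-modules, with cohomology corresponding to $R^i\operatorname{Ind}$. This proves (1). For (2), apply (1) to the submodule, on which $a$ is again bijective. ∎

Suppose now that $E\subset\mathbb C[G/K]$ is nonzero, and let $\xi\in E^*$ be evaluation at the base point. Put
$$b_i=a_i(\xi)\in\mathcal U_{d_i}(\mathfrak n)^K.$$
The element $a_i$ acts on $\operatorname{Ind}_K^GM$ pointwise by $b_i$. If $M$ is admissible, $b_i$ is locally finite on $M$. If also $G/K$ is quasi-affine, then (F3) shows that $a_i$ is bijective on $\operatorname{Ind}_K^GM$ exactly when $b_i$ is bijective on $M$.

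**Proposition 3.3.**

1. *For every $\Omega$, the space $G/K$ is quasi-affine. There is a nonzero $E_1\subset\mathbb C[G/K]$ with the following property: if one of its elements $b_i$ is bijective on $M\in\operatorname{Irr}(A_\Omega,K)$, then $\operatorname{Ind}_K^GM$ is simple and admissible.*
2. *Every $V\in\operatorname{Irr}(\mathfrak n,G)$ is induced from a pair $(\Omega,M)$ with $M\in\operatorname{Irr}(A_\Omega,K)$. The pair is unique up to conjugacy, and $M$ is an injective $K$-module.*

*Proof.* Since $G$ is connected, $G$-prime ideals of $\mathcal U(\mathfrak n)$ are prime. For such an ideal $I$, take $Z$ and $z$ as in (F2). Choose a finitely generated $G$-subalgebra $\mathbb C[X]\subset Z$ that contains $z$ and satisfies $\mathbb C[X][z^{-1}]=Z[z^{-1}]$.

Suppose $x\in X$ has dense orbit. Some translate of $x$ is not a zero of $z$, so (F2) shows that $I+\mathfrak m_x\,\mathcal U(\mathfrak n)$ is a maximal ideal. It is therefore the unique primitive ideal lying over $x$, and its stabilizer is $G_x$.

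(1) Take $I=\bigcap_g gI(\Omega)$. The algebra $\mathbb C[X]$ acts on $A_\Omega$ through a point $x$, and the orbit of $x$ is dense by the definition of $I$. Thus $G/K=Gx$ is open in $X$. Take any nonzero $E_1\subset J$. The algebra $\mathbb C[X]$ acts on $\operatorname{Ind}M$ through $\mathcal U(\mathfrak n)$, so it preserves all submodules. Lemma 3.2(2) gives simplicity, and Frobenius reciprocity gives admissibility.

(2) Take $I=\operatorname{Ann}V$. The $\mathbb C[X]$-torsion of $V$ is a submodule. It is proper, because $V$ is faithful over $\mathbb C[X]$ and finitely generated over $\mathcal U(\mathfrak n)$. So it is zero.

Let $h\in\mathbb C(X)^G$. Its ideal of denominators $J_h$ is nonzero and $G$-stable, so $J_hV=V$ and $hV\subset V$. By Schur's lemma $h$ is constant. By Rosenlicht's theorem, $X$ has a dense orbit $Gx$. Let $I(\Omega)$ be the primitive ideal over $x$.

Apply Lemma 3.1 to a nonzero $E\subset J$, and then apply Lemma 3.2. We obtain $V=\operatorname{Ind}_K^GM$ with $M=V/I(\Omega)V$, and $R^i\operatorname{Ind}M=0$ for $i>0$. By (F3), $M$ is simple and admissible. The ideal $I$ determines $G\Omega$, so the pair is unique up to conjugacy.

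For a finite-dimensional $G$-module $F$ and $i>0$, we have $\operatorname{Ext}^i_K(F,M)=\operatorname{Hom}_G(F,R^i\operatorname{Ind}M)=0$. Embed a finite-dimensional $K$-module $F'$ into such an $F$. Then $\operatorname{Ext}^i_K(F',M)\cong\operatorname{Ext}^{i+1}_K(F/F',M)$ for $i>0$. Since $K$ has finite cohomological dimension, iteration shows that these groups vanish. So $M$ is injective. ∎

## 4. Proof of Theorem A

A rational cocharacter $\lambda$ of $G$ gives a grading $\mathfrak n=\bigoplus_{j\in\mathbb Q}\mathfrak n_j$. Say that $\lambda$ *controls $b\in\mathcal U_d(\mathfrak n)$ at $f$* if $f(\mathfrak n_j)=0$ for $j>1$ and all $\lambda$-weights of $b$ are at least $d$. Write $\bar b\in S^d(\mathfrak n)$ for the degree $d$ symbol of $b$. For $b_i$ we always take $d=d_i$.

**Lemma 4.1.** *Let $f\in\Omega$, and let $E\subset\mathbb C[G/K]$ be nonzero.*

1. *If $f\in\Omega^{ss}$, then $\bar b_i(f)\ne0$ for some $i$. The converse holds for a suitable $E=E_0$, independent of $f$.*
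2. *If $\bar b_l(f)=0$ for all $l<i$, then some $\lambda$ controls $b_i$ at $f$. If $K$ is reductive and fixes $f$, then $\lambda$ can be chosen to centralize $K$.*

*Proof.* (1) Let $f\in\Omega^{ss}$. The closure of $G(\xi,f)$ lies in the graph, over $\overline{Gf}$, of the morphism $G\Omega\to G/K\to E^*\setminus\{0\}$. It therefore misses $0\times\mathfrak n^*$. Some invariant vanishes on $0\times\mathfrak n^*$ and not at $(\xi,f)$. Hence some $\bar b_i(f)$ is nonzero.

For the converse, consider the ideal of $\overline{G\Omega}\setminus G\Omega$ in $\mathbb C[\overline{G\Omega}]$. It contains nonzero $N$-invariants, because $N$ is unipotent. Let $E_0$ be a nonzero finite-dimensional $G$-module of such invariants. These are functions on $G/K$. Each $\bar b_i|_\Omega$ extends to a $G$-invariant function on $\overline{G\Omega}$ that vanishes on the boundary. The converse follows.

(2) If $d_i=0$, take $\lambda=0$. Otherwise let $\mathbb C^*$ act on $E^*\oplus\mathfrak n^*\oplus\mathbb C$ with weights $(-d_i,j_i,1)$. A $(G\times\mathbb C^*)$-invariant divisible by the last coordinate has coefficients of slope less than $d_i/j_i$. By hypothesis it vanishes at $(\xi,f,1)$. So the orbit closure of this point meets $E^*\oplus\mathfrak n^*\oplus0$.

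By (F4) the point has a limit under a cocharacter $(\lambda_0(t),t^k)$ with $k>0$. Put $\lambda=\lambda_0/(kj_i)$. The weights of $f$ are then at least $-1$, and those of $\xi$ are at least $d_i/j_i$. Since $b_i$ is an equivariant polynomial of degree $j_i$ in $\xi$, its weights are at least $d_i$. The last assertion also follows from (F4). ∎

**Lemma 4.2.** *In characteristic $p$ larger than the nilpotency class, suppose $\lambda$ controls $b$ at $f$. Then $b-\bar b(f)$ is nilpotent in $\mathcal U_f$.*

*Proof.* We use a Kazhdan-type filtration. Give $\mathfrak n_j$ degree $1-j$, and let $F_i$ be the span of the products of degree at most $i$. Commutators lower the degree by $1$. Replacing $x^p$ by $f(x)^p$ does not raise the degree, since $f$ vanishes in negative degrees. So the image of $F_i$ in $\mathcal U_f$ is spanned by restricted PBW monomials of degree at most $i$, and it is zero for $i\ll0$. Thus elements of $F_{<0}$ are nilpotent in $\mathcal U_f$.

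We have $b\equiv\sum c_\alpha x^\alpha \pmod{F_{<0}}$, where the sum runs over monomials of length $d$ and weight $d$. Moreover $\bar b(f)=\sum c_\alpha f(x)^\alpha$, since monomials of length $d$ and larger weight vanish at $f$. The ring $F_0/F_{<0}$ is commutative. Hence $(b-\bar b(f))^p\equiv\sum c_\alpha^px^{p\alpha}-\bar b(f)^p$ modulo $F_{<0}$, and the right side is zero in $\mathcal U_f$. ∎

**Lemma 4.3.** *If $M$ is a finitely generated $A_\Omega$-module, then $\Sigma_s(M)\subset\Omega_s$ for almost all $s$.*

*Proof.* Use (F1), and write $v_x=\sum g_i\partial_i$. For $x$ in a fixed basis and $p$ large, $v_x^{p-1}$ kills $\psi_x$ and all coordinates. Jacobson's formula then gives
$$(v_x+\psi_x)^p=\sum g_i^p\partial_i^p+\psi_x^p.$$
A nonzero $M_{s,f}$ contains a common eigenvector of the central elements $y_i^p$ and $\partial_i^p$. Taking $p$-th roots of the eigenvalues shows that $f$ is in the image of the map in (F1). ∎

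*Proof of Theorem A.* Let $M\in\operatorname{Irr}(A_\Omega,K)$, and let $E$ be $E_0$ or $E_1$. Choose an eigenvalue $c_i$ of $b_i$ on $M$, taking $c_i=0$ if $b_i$ is not bijective. Enlarge $R$ so that the nonzero $c_i$ are units.

The $c_i$-eigenspace is $K$-stable, so it generates $M$ over $\mathcal U(\mathfrak n)$. We may assume that finitely many of its vectors generate the $R$-form of $M$. Then $s(c_i)$ is an eigenvalue of $b_i$ on every nonzero $M_{s,f}$.

Control depends only on two sums of weight spaces, one in $\mathfrak n$ and one in $\mathcal U_{d_i}(\mathfrak n)$. So finitely many conjugacy classes of cocharacters suffice in Lemma 4.1. Apart from its last sentence, that lemma therefore asserts inclusions between constructible sets, and these persist for almost all $s$.

Let $f\in\Sigma_s(M)$. By Lemmas 4.1–4.3, we have $\bar b_i(f)=s(c_i)$ whenever $\bar b_l(f)=0$ for all $l<i$. Hence
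$$\text{some }\bar b_i(f)\ne0\iff\text{some }b_i\text{ is bijective on }M. \tag{2}$$

Suppose $\operatorname{Ind}M$ is simple. Lemma 3.1 and (2), applied to $E_0$, show that $\Sigma_s(M)\subset\Omega^{ss}_s$. Suppose it is not simple. Proposition 3.3(1) and (2), applied to $E_1$, show that $\Sigma_s(M)$ misses $\Omega_s^{ss}$.

Together with Proposition 3.3(2), this proves the bijection. Finally, an injective $K$-module $M$ is isomorphic to $\operatorname{Ind}_H^K(M^U)$, which gives the $G$-module structure. ∎

## 5. Reductive stabilizers

Assume $K$ is reductive. The stabilizer in $K\ltimes N$ of a point of $\Omega$ maps onto $K$. By conjugacy of Levi subgroups, $K$ fixes some $f\in\Omega$, and $\Omega^K=N^Kf$. So $f$ is unique if $W^K=0$. In this section orthogonal complements refer to the form $f([x,y])$.

### An equivariant model

Let $\mathfrak b$ be a minimal $K$-stable subalgebra with $\mathfrak b^\perp\subset\mathfrak b$. If $\mathfrak a$ is a $K$-stable isotropic ideal of $\mathfrak b$, then $\mathfrak b\cap\mathfrak a^\perp$ is another such subalgebra. Hence $\mathfrak a\subset\mathfrak b^\perp$.

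Suppose $[\mathfrak b,\mathfrak b]\not\subset\mathfrak b^\perp$. The last term of the lower central series of $\mathfrak b$ not contained in $\mathfrak b^\perp$ is then isotropic, a contradiction. So $[\mathfrak b,\mathfrak b]\subset\mathfrak b^\perp$. It also follows that $W_0=\mathfrak b/\mathfrak b^\perp$ has no nonzero $K$-stable isotropic subspace. Writing $\dot x$ for the image of $x$ in $W_0$, we obtain Lie homomorphisms
$$\rho_t:\mathfrak b\to A(W_0),\qquad\rho_t(x)=tf(x)+t^{1/2}\dot x\qquad(t>0).$$

Let $\mathfrak b^{(i)}$ be the sum of $\mathfrak b$ and the $i$-th term of the lower central series of $\mathfrak n$. Then $[\mathfrak b^{(i)},\mathfrak b^{(i)}]\subset\mathfrak b^{(i+1)}$. Choose $K$-stable complements $\mathfrak s_i$ to $\mathfrak b^{(i+1)}$ in $\mathfrak b^{(i)}$, and put $\mathfrak s=\bigoplus\mathfrak s_i$. The map $\tau(y)=\exp(y_1)\exp(y_2)\cdots$, with $y_i\in\mathfrak s_i$, identifies $\mathfrak s$ with $N/B$. Write
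$$\operatorname{Ad}\tau(y)^{-1}x=-\tau^{-1}d\tau(v_x)+\beta_x(y),\qquad \beta_x(y)\in\mathfrak b. \tag{3}$$
This is a unitriangular system for $(-v_x,\beta_x)$. Induction from $\rho_t$ gives equivariant homomorphisms
$$\pi_t:\mathcal U(\mathfrak n)\to\mathcal D(\mathfrak s)\otimes A(W_0),\qquad \pi_t(x)=v_x+\rho_t(\beta_x).$$

The preimage in $\mathfrak b$ of a Lagrangian subspace of $W_0$ is a polarization. By induction in stages and (F1), $\pi_1$ identifies $A_\Omega$ with $A(\mathfrak s\oplus\mathfrak s^*\oplus W_0)\cong A(W)$.

The Weyl algebra $A(W^K)$ acts on each isotypic component of an $(A(W),K)$-module. So nonzero admissible modules exist only if $W^K=0$, which we now assume. Then $\mathfrak s^K=0$, and hence $f(\mathfrak s)=0$.

**Lemma 5.1.** *Let $M$ be an admissible $(A_\Omega,K)$-module. Suppose $\lambda$ centralizes $K$ and controls $b\in\mathcal U_d(\mathfrak n)^K$ at $f$. Then $b-\bar b(f)$ is locally nilpotent on $M$.*

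*Proof.* Choose a $K$-stable splitting common to the two filtrations $(\mathfrak b^{(i)})$ and $(\mathfrak n_{\ge j})$. Use it to define $\mathfrak s$, and take a basis adapted to it. Each basis vector $e$ has a level $j(e)$ in the second filtration.

View $M$ as a module over $\mathcal D(\mathfrak s)\otimes A(W_0)$ through $\pi_1$. For an isotypic component $M_\delta$, put
$$q_k(t)=\operatorname{tr}\big(\pi_t(b)^k\mid M_\delta\big).$$
This is a finite linear combination of rational powers of $t$. It is unchanged if $\pi_t$ is conjugated by a $K$-equivariant diagonal dilation of $\mathfrak s$. Indeed, such a dilation is $\exp\operatorname{ad}\theta$ for an invariant vector field $\theta$, and $\theta$ acts on $M_\delta$.

*The limit $t\to\infty$.* Substitute $y\mapsto t^{-1/2}y$. Since $f(\beta_x(0))=f(x)$, the operator $\pi_t(x)$ becomes $tf(x)+O(t^{1/2})$. Hence
$$t^{-dk}q_k(t)\longrightarrow\bar b(f)^k\dim M_\delta .$$

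*The limit $t\to0$.* Transport the model by $\lambda(t)$, and use the basis $e(t)=t^{-j(e)}\lambda(t)e$. These vectors converge to a basis of $\mathfrak n$. So the structure constants, and with them the solutions of (3), stay bounded.

For $e\in\mathfrak b$, the transported homomorphism sends $e(t)$ to
$$t^{1-j(e)}f(e)+t^{1/2-j(e)}\dot e .$$
The first term is bounded because $f(\mathfrak n_{>1})=0$. The image of $\mathfrak b\cap\mathfrak n_{>1/2}$ in $W_0$ is $K$-stable and isotropic, hence zero. So the second term is bounded too.

The transported representation $\pi_t'$ therefore has bounded coefficients. It differs from $\pi_t\circ\lambda(t)^{-1}$ by a dilation. Since $\lambda(t)b=O(t^d)$, we get $q_k(t)=O(t^{dk})$.

The two estimates force $q_k(t)=t^{dk}\,\bar b(f)^k\dim M_\delta$ for all $k$. Now set $t=1$. ∎

*Proof of Theorem B(1).* By Lemmas 4.1(2) and 5.1, the equivalence (2) holds for the fixed point $f$ and every $M\in\operatorname{Irr}(A_\Omega,K)$. As in Section 4, it follows that $\operatorname{Ind}M$ is simple exactly when $f\in\Omega^{ss}$. The orbit $Gf$ is closed in $G\Omega=G\times_K\Omega$. So $f\in\Omega^{ss}$ exactly when $Gf$ is closed in $\mathfrak n^*$. ∎

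## 6. Unipotent stabilizers

We first need a freeness statement. Its proof uses the deformation introduced by Premet and Skryabin [PS].

**Lemma 6.1.** *Let $\mathfrak q$ be nilpotent of class less than $p$ over $k=\overline{\mathbb F}_p$. If $f([x,w])\ne0$, then every finite-dimensional $\mathcal U_f$-module is free over $k[x]/(x-f(x))^p$.*

*Proof.* We may pull back to the free nilpotent Lie algebra of the same class on $x$ and $w$, graded by length. Let $Z\subset\mathfrak q^*$ be the set of $\varphi$ for which some finite-dimensional $\mathcal U_\varphi$-module is not free over $k[x]/(x-\varphi(x))^p$.

A tensor product of two Jordan blocks of size less than $p$ has dimension prime to $p$. So $Z$ is closed under addition. It is also stable under the grading torus. Its closure $\overline Z$ is therefore a subgroup cut out by homogeneous additive polynomials. The weights $ip^l$ with $0<i<p$ are distinct, so each such polynomial is a power of a linear form. Thus $\overline Z$ is a linear subspace.

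The element $\eta_\varphi=(\operatorname{ad}x)^{p-1}\big((w-\varphi(w))^{p-1}\big)\in\mathcal U_\varphi$ commutes with $x$. Suppose it is invertible, and put $x_0=x-\varphi(x)$. Then for some $b$,
$$1=(\operatorname{ad}x)^{p-1}b=\sum_i x_0^i\,b\,x_0^{p-1-i}.$$
On any module this gives $\ker x_0\subset\operatorname{im}x_0^{p-1}$, which is freeness. Invertibility is an open condition on $\varphi$, so $\eta_\varphi$ is non-invertible on all of $\overline Z$.

For $\varphi=f/\hbar$, rescaling the generators presents $\mathcal U_\varphi$ by the relations $uv-vu=\hbar[u,v]$ and $u^p=f(u)^p$. These algebras form a free family over $k[\hbar]$, on which $x$ acts by the derivation extending $u\mapsto[x,u]$. At $\hbar=0$ the algebra is commutative and local. There $\hbar^{p-1}\eta_\varphi$ has residue $(p-1)!\,f([x,w])^{p-1}\ne0$. So some multiple of $f$ lies outside $\overline Z$, and hence $f\notin Z$. ∎

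Let $\mathfrak q$ be a complex nilpotent Lie algebra. Let $\Lambda$ be a closed irreducible Lagrangian subvariety of a coadjoint orbit. Say that a simple $\mathfrak q$-module $M$ has *shape* $\Lambda$ if, for almost all $s$, the dimension of $M_{s,f}$ is $p^{\dim\Lambda}$ on $\Lambda_s$ and is zero elsewhere. The relation between such modules and Lagrangians goes back to Benoist [Be].

**Lemma 6.2.** *Let $\mathfrak u\subset\mathfrak q$ be a subalgebra, and let $U=\exp\mathfrak u$. Consider the simple $\mathfrak q$-modules on which $\mathfrak u$ acts locally nilpotently.*

1. *Each one with $\dim M^{\mathfrak u}<\infty$ has a $U$-stable shape $\Lambda\subset\mathfrak u^\perp$. Two such modules with the same shape are isomorphic.*
2. *Every $U$-orbit in $\mathfrak u^\perp$ that is Lagrangian in its coadjoint orbit is the shape of one of them, say $M$. If the orbit is free, then $\dim M^{\mathfrak u}=1$.*

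*Proof.* We use Kirillov's induction on $\dim\mathfrak q$, replacing $\mathfrak u$ by its image whenever we pass to a quotient. The centre acts by a character on the module in (1), and is constant on the orbit in (2). After dividing by the kernel of this character, we may assume that the centre is $\mathbb Cz$ and $z=1$. The case $\dim\mathfrak q\le1$ is trivial.

Choose $y$ with $[\mathfrak q,y]=\mathbb Cz$, and choose $x$ with $[x,y]=z$. The centralizer $\mathfrak q'$ of $y$ is an ideal of codimension one. Restriction to $\mathfrak q'$ lowers the dimension of a coadjoint orbit with $z=1$ by two.

*Case $\mathfrak u\not\subset\mathfrak q'$.* Take $x\in\mathfrak u$, and put $\mathfrak u'=\mathfrak u\cap\mathfrak q'$. By (F5), $M\mapsto M'=M/yM$ is an equivalence onto the $\mathfrak q'/\mathbb Cy$-modules with $z=1$ and $\mathfrak u'$ locally nilpotent. Its inverse is $M'\mapsto M'[t]$, where $x$ acts by $d/dt$ and $w\in\mathfrak q'$ acts by $e^{t\operatorname{ad}x}w$. We have $M^{\mathfrak u}=M'^{\mathfrak u'}$.

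Modulo $p$, we have $x^p=0$, $y^p=t^p$ and $(\sum t^kw_k)^p=\sum t^{pk}w_k^p$. So if $M'$ has shape $\Lambda'$, viewed inside $\mathfrak u^\perp\cap y^\perp$, then $M$ has shape $\exp(\mathbb Cx)\Lambda'$. The same operation matches the Lagrangian orbits for the two pairs.

*Case $\mathfrak u\subset\mathfrak q'$.* In (1), $y$ has an eigenvector in $M^{\mathfrak u}$. In (2), $y$ is constant on the orbit. Subtract a multiple of $z$ from $y$ so that this value is zero. In (1), $y$ is then locally nilpotent on $M$.

By (F5), the functor $M'\mapsto\mathcal U(\mathfrak q)\otimes_{\mathcal U(\mathfrak q')}M'$ is an equivalence from $\mathfrak q'/\mathbb Cy$-modules with $z=1$ onto $\mathfrak q$-modules with $z=1$ and $y$ locally nilpotent. It multiplies the dimensions of the fibres by $p$, and so it replaces a shape by its preimage in $\mathfrak q^*$. Also $M'^{\mathfrak u}\subset M^{\mathfrak u}$.

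A closed Lagrangian on which $y$ vanishes is stable under the Hamiltonian flow of $y$. This flow is translation along the annihilator of $\mathfrak q'$. So the orbit in (2) is the preimage of a Lagrangian orbit for $\mathfrak q'/\mathbb Cy$.

In both cases $\Lambda$ determines the central character, the normalization of $y$, and $\Lambda'$. This proves (1) and the first assertion of (2).

Now let the orbit $Uf$ be free. For almost all $s$, each nonzero element of $\mathfrak u_s$ moves $f$. By Lemma 6.1 and (F6), $M_{s,f}$ is projective over the local algebra $\mathcal U(\mathfrak u_s)/(x^p)$. Its dimension is $p^{\dim\mathfrak u}$, so it is free of rank one. Its $\mathfrak u_s$-invariants therefore form a line.

Suppose $v_1,v_2\in M^{\mathfrak u}$ are independent. By the density theorem there are $u_1,u_2\in\mathcal U(\mathfrak q)$ with $u_iv_j=\delta_{ij}v_1$. Since $v_1$ generates $M$, the two vectors remain independent in $M_{s,f}$ for almost all $s$. This is a contradiction. ∎

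*Proof of Theorem B(2).* Put $U=K^\circ$ and $\mathfrak q=\mathfrak u\ltimes\mathfrak n$, and identify $\mathfrak u^\perp$ with $\mathfrak n^*$. A simple $(\mathfrak n,U)$-module is a simple $\mathfrak q$-module generated by a $\mathfrak u$-fixed vector. The $p$-th powers of elements of $\mathfrak u$ kill its reductions. So its $p$-supports over $\mathfrak n$ and over $\mathfrak q$ agree.

For $f\in\Omega$, the orbit $Uf$ is Lagrangian in its $\mathfrak q$-coadjoint orbit exactly when $f([\cdot,\cdot])$ vanishes on $(\mathfrak uf)^\perp\subset\mathfrak n$. The radical of this form on $\mathfrak n$ is $(\mathfrak nf)^\perp$, and $\mathfrak gf\cap\mathfrak nf=\mathfrak uf$. So the condition says that $Gf$ is coisotropic.

Also, $Kf$ is closed in $\Omega$. Hence $f\in\Omega^{ss}$ exactly when $Gf$ is closed. In that case $G_f\subset K$ is reductive, and therefore finite.

*From modules to orbits.* Let $M$ be semistable. It is a finite direct sum of $K$-conjugates of a simple $(\mathfrak n,U)$-module $M_1$, and $\dim M_1^U<\infty$. By Lemma 6.2, $M_1$ has a shape $\Lambda\subset\Omega^{ss}$. The group $U$ acts freely on $\Lambda$.

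As a $U$-module, $M_1$ embeds in $\mathbb C[U]\otimes M_1^U$. The subspace $\mathcal U_k(\mathfrak n)M_1^U$ lands in polynomials of degree $O(k)$. So the Gelfand–Kirillov dimension of $M_1$ is at most $\dim U$. Lemma 4.3 for $\mathfrak q$ and Bernstein's inequality now give $\dim\Lambda\le\dim U$. Thus $\Lambda=Uf$, where $Gf$ is closed and coisotropic.

*From orbits to modules.* Given such an $f\in\Omega$, Lemma 6.2 provides a module $M_1$ of shape $Uf$ with $\dim M_1^U=1$. By Lemma 4.3, a simple $\mathcal U(\mathfrak n)$-quotient of $M_1$ has annihilator $I(\Omega)$. So $I(\Omega)M_1$ is a proper submodule, and hence zero.

By Lemma 6.2(1), the stabilizer in $K$ of the class of $M_1$ is $G_f\ltimes U$. Normalizing intertwiners to be the identity on the line $M_1^U$ extends $M_1$ to this group. By Clifford theory, the simple $(\mathfrak n,K)$-modules containing $M_1$ are the modules $\operatorname{Ind}_{G_fU}^K(M_1\otimes\sigma)$, without repetition. They are admissible and have $p$-support $Kf$, so they are semistable.

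By Proposition 3.3 they are injective $K$-modules. Hence $M_1\otimes\sigma\cong\operatorname{Ind}_{G_f}^{G_fU}\sigma$ as a $G_fU$-module, which gives the $G$-types. ∎

## 7. Consequences

**Levi factor $\mathfrak{sl}_2$.** Since $G/K$ is quasi-affine, $K$ is not a Borel subgroup. So $K$ is reductive or $K^\circ\cong\mathbb G_a$. A vector fixed by a maximal torus $T_0$ has closed orbit. Theorem B therefore gives the following.

**Corollary 7.1.** *For every nilpotent $\mathfrak n$, the set $\operatorname{Irr}(\mathfrak n,SL_2)$ is parametrized by the conjugacy classes of the following data, where $K=K_{Nf}$ and $W=\mathfrak n/\mathfrak n_f$.*

1. *Pairs $(f,\sigma)$, where $K^\circ$ is trivial or $\mathbb G_a$, the orbit $Gf$ is closed and coisotropic, and $\sigma\in\operatorname{Irr}G_f$.*
2. *Pairs $(f,M)$, where $G_f=K$ is $T_0$ or its normalizer, and $M\in\operatorname{Irr}(A(W),K)$.*
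3. *Pairs $(f,M)$, where $f$ is $SL_2$-fixed and $M\in\operatorname{Irr}(A(W),SL_2)$.*

Case (3) is the case of a Heisenberg radical. For $W=\mathbb C^2$ it is solved in [MM1].

Case (2) is explicit (compare [MV]). We need $W^{T_0}=0$, so $A(W)=\mathbb C\langle y_i,\partial_i:1\le i\le r\rangle$, where $y_i$ has weight $w_i>0$. On a member of $\operatorname{Irr}(A(W),T_0)$, the generator of $T_0$ acts as $\sum w_iy_i\partial_i$ plus a scalar, and each $y_i\partial_i$ is locally finite. The module is therefore a tensor product of simple weight modules of rank one.

The weights of each factor form a translate of $\mathbb Z_{\ge0}$, $\mathbb Z_{<0}$ or $\mathbb Z$. Admissibility says that $\sum w_ik_i$ has finite fibres on their product. This leaves exactly
$$\mathbb C[y_1,\dots,y_r],\qquad \mathbb C[\partial_1,\dots,\partial_r],\qquad\text{and, if } r=1,\quad y^\alpha\mathbb C[y^{\pm1}]\ \ \big(\alpha\in(\mathbb C\setminus\mathbb Z)/\mathbb Z\big),$$
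each twisted by any character of $T_0$. For $r=0$ the first two coincide. The modules for the normalizer follow by Clifford theory for a subgroup of index two.

**Non-nilpotent radicals.** In Theorem B, a module is fixed by the torus $T$ of Proposition 2.1 exactly when $Gf$ is $T$-stable. Necessity is clear.

For sufficiency, let $S$ be the identity component of the centralizer of $G_f$ in $(G\times T)_f$. Since $G_f$ is reductive, $S$ maps onto $T$. In case B(2), $S$ fixes $(f,\sigma)$. In case B(1), $\operatorname{Lie}S$ acts on $A_\Omega$ by commutators with $K$-invariant elements. These are locally finite on $M$, so they exponentiate to intertwiners.

**Abelian radicals.** Here $M$ is a simple injective $K$-module, so $K$ is reductive. We recover the Mackey answer: a closed orbit $Gf$ together with an irreducible representation of $G_f$.

For $\mathfrak{sl}_2\ltimes L(k)$, with $k$ arbitrary, the $f$ are the polystable binary forms of degree $k$. By the tensor identity, tensoring with $L(1)$ is described by the McKay graph of $G_f$. This answers the last question of [MM1].

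**A non-closed orbit.** Let $\mathfrak n$ be the direct sum of the Heisenberg algebra on $\mathbb C^2$ and an abelian $\mathbb C^2$. For $z\ne0$ and $a\ne0$ we have the orbit $\Omega=\{(z,w,a):w\in\mathbb C^2\}$. Then $K\cong\mathbb G_a$, the set $G\Omega$ is not closed, and $\Omega^{ss}=\{\det(w,a)\ne0\}$. Each pair of nonzero values of $z$ and $\det(w,a)$ gives one simple module. It is isomorphic to $\mathbb C[SL_2]$ as an $SL_2$-module.

## 8. Proof of Theorem C

**Step 1: passage to a Weyl algebra.** Embed $H$ in some $SL(E)$, and put $Y=\operatorname{End}E$. The group $H\times K$ acts on $Y$ by left and right multiplication. For an $(\mathfrak h,K)$-module $M$, the space $\mathbb C[H]\otimes M$ is a $(\mathcal D(H),H\times K)$-module. This construction is an equivalence, whose inverse takes $H$-invariants. Let $\mathcal M$ be the direct image of this module in $Y$. By (F5), the equivariant submodules of $\mathcal M$ correspond to the submodules of $M$.

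The quotient $GL(E)\to H\backslash GL(E)$ is smooth with affine target. So we can choose a $K$-stable space $U\subset\mathbb C[Y]^H$ of functions vanishing on $H$, with a basis $F_1,\dots,F_m$ whose differentials trivialize the conormal bundle of $H$.

The vector group $U$ acts on $\mathcal M$ by $F\mapsto e^F$. Put $P=(H\times K)\ltimes U$. For large $d$, let $\mathfrak q=Y\oplus\mathbb C[Y]_{\le d}$ be the nilpotent Lie algebra of constant vector fields and polynomials of degree at most $d$. Then $\mathcal M$ is a $(\mathfrak q,P)$-module.

The space $\mathcal M^U$ is the annihilator of the ideal of $H$. It equals $\mathbb C[H]\otimes M$, twisted by a character of $K$. Hence $\mathcal M$ is $P$-admissible exactly when $M$ is $K$-admissible.

**Step 2: passage to a reductive group.** Put $\widehat U=U\oplus\mathbb C$ and $G_1=H\times K\times GL(\widehat U)$. Embed $P$ in $G_1$ by sending $(h,k)$ to $(h,k,k|_U\oplus1)$, and $F\in U$ to the map $(F',c)\mapsto(F'+cF,c)$.

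Then $G_1/P=GL(\widehat U)/U$. The map $g\mapsto(g|_U,\det g)$ identifies this space with the open set of injective maps in the affine $G_1$-variety $X=\operatorname{Hom}(U,\widehat U)\times\mathbb C^*$. Let $J$ be the ideal of the complement.

The inclusion $Y^*\to\mathfrak q$ is $P$-equivariant, and so is the map
$$Y\otimes\widehat U\to\mathfrak q,\qquad\partial\otimes(F,c)\mapsto c\,\partial-\partial(F).$$
They induce $G_1$-maps into the nilpotent Lie algebra $\operatorname{Ind}_P^{G_1}\mathfrak q$. Let $\mathfrak n_1$ be the subalgebra generated by their images and by a finite-dimensional $G_1$-stable space of generators of $\mathbb C[X]$. It is finite-dimensional, and it acts pointwise on $V_1=\operatorname{Ind}_P^{G_1}\mathcal M$.

View elements of $V_1$ as functions on $GL(\widehat U)$. For $r\in\widehat U$ write $g^{-1}r=\big(\sum_j\varphi_{j,r}(g)F_j,\ c_r(g)\big)$. By Cramer's rule, $c_r\in J$. Choose vector fields $\vartheta_i$ on $Y$ with $\vartheta_i(F_j)=\delta_{ij}$ on $H$. The image of $\mathcal U(\mathfrak n_1)$ contains $\mathbb C[Y]$, and therefore contains the operators
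$$t_{i,r}=\sum_j\varphi_{j,r}\,\vartheta_i(F_j)-c_r\vartheta_i .$$
For the basis $r_1,\dots,r_{m+1}=F_1,\dots,F_m,1$ of $\widehat U$, put
$$a=\det(g)\sum_{\pi\in S_{m+1}}\operatorname{sgn}(\pi)\,t_{1,r_{\pi(1)}}\cdots t_{m,r_{\pi(m)}}\,c_{r_{\pi(m+1)}}.$$
This operator comes from $J\otimes\mathcal U(\mathfrak n_1)$.

Every term involving some $c_r\vartheta_i$ contains two of the central factors $c_r$. Such terms cancel in the alternating sum. What remains is $a=\det(\vartheta_i(F_j))$. This function equals $1$ on $H$, so $a-1$ is locally nilpotent on $V_1$.

By Lemma 3.2, the functor $M\mapsto V_1$ is exact, and the submodules of $V_1$ correspond to the $(\mathfrak n_1,P)$-submodules of $\mathcal M$. The image of $\mathfrak n_1$ under evaluation at $1$ generates $\mathcal D(Y)$. So these correspond to the submodules of $M$.

**Step 3: passage to $SL_n$.** Embed $G_1$ in $G=SL_n$. The quotient $G/G_1$ is affine. Choose a finite-dimensional $G$-submodule of $\operatorname{Ind}_{G_1}^G(\mathfrak n_1\oplus\mathbb C)$ that evaluates onto $\mathfrak n_1\oplus\mathbb C$ and contains generators of $\mathbb C[G/G_1]$. Let $\mathfrak n$ be the Lie algebra it generates, and put $\Phi(M)=\operatorname{Ind}_{G_1}^GV_1$.

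Lemma 3.2 with $a=1$ shows that $\Phi$ is exact and bijective on submodules. By (F3) and Frobenius reciprocity, $\Phi$ preserves and reflects admissibility. It is faithful because it is exact and kills no nonzero module.

Finally, the graph of a morphism $\Phi(M)\to\Phi(M')$ is $\Phi(M'')$ for some $M''\subset M\oplus M'$. The projection $M''\to M$ becomes an isomorphism under $\Phi$, so it is an isomorphism. Thus $M''$ is the graph of a morphism, and $\Phi$ is full. ∎
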